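\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Cascade of Multifractal Transitions in the Zero-Mode Density of
Disordered $N$-Flavour Dirac Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quenched multifractal spectrum of the local density of
zero modes of two-dimensional Dirac fermions in an $SU(N)$ random vector
potential, for every $N\ge2$ and every real moment $q$. The
strong-disorder fixed point is taken in its free-field form, a Gaussian
vector potential in a triangular gauge, and the exponents are proved for
that ensemble. The known spectrum of a single chiral wavefunction
describes the density of one chirality only for $q\ge-1$. Below this
value there is a cascade of transitions at $q=-1,-3,-6,\dots$, at each
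of which one more eigenvalue of the local flavour density matrix joins
the largest. With both chiralities and $N\ge3$, the known spectrum fails
at every $q<0$. For $N\le4$ the negative moments never freeze, and are
eventually dominated by a set of dimension $2-(N^2-1)/12$.
\end{abstract}

\maketitle

Critical states of a disordered system spread their weight over a
continuum of fractal sets \cite{EM}. When several states share the
critical energy, the choice of one wavefunction is arbitrary, and the
basis-independent observable is their summed density. Let the sample
$\Omega$ be the unit square, divided into cells of side $a=e^{-t}$ whose
centres we call sites. For an orthonormal family $\Psi_m$ we put
\begin{equation}
P(x)=a^2\sum_m|\Psi_m(x)|^2,\qquad Z(q)=\sum_{{\rm sites}\ x}P(x)^q,
\qquad \tau(q)=\lim_{a\to0}\frac{\ln Z(q)}{\ln a}.
\label{def}
\end{equation}
Positive moments are large as soon as one state is large. Negative
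moments probe the places where all states are small together, and so
depend on their joint distribution.

Dirac fermions in a random vector potential are among the few systems
for which such exponents can be computed. With one flavour, the zero
mode is the exponential of a free field \cite{Ludwig}. Its spectrum is a
parabola cut off by a freezing transition \cite{Abelian}, a result which
the theory of Gaussian multiplicative chaos makes rigorous
\cite{Kahane}.

With $N$ flavours and an $SU(N)$ potential, the model describes nodal
superconductors \cite{NTW} and surfaces of topological superconductors
\cite{FXC,KF}. Its strong-disorder fixed point is an
$SL(N,\mathbb C)/SU(N)$ Wess-Zumino-Novikov-Witten (WZNW) model
\cite{MCW,CTT}. Caux \cite{Caux} observed that one zero mode is the
exponential of a free field in the free-field representation of that
model. Discarding the other fields, he obtained
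\begin{equation}
\tau_0(q)=\begin{cases}
(q-1)\left(2-\frac{N-1}{N^2}\,q\right),&|q|\le q_c,\\
2q\,(1-{\rm sgn}(q)/q_c)^2,&|q|>q_c,
\end{cases}
\qquad q_c=\frac{\sqrt2\,N}{\sqrt{N-1}} .
\label{caux}
\end{equation}
The parabola remains the standard result, and is also used for the local
density of states \cite{FXC,KF}. Observables built from several
wavefunctions have been classified through the Iwasawa decomposition
\cite{GMZ}, at the level of averaged pure-scaling moments. On the
rigorous side, Guillarmou, Kupiainen and Rhodes have constructed the
$N=2$ coset model and its correlation functions \cite{GKR}.
Matrix-valued multiplicative chaos has been constructed in regimes where
second moments suffice \cite{CRV,Baverez}, and Baverez \cite{Baverez}
raises the multifractal spectrum of the trace as an open question for a
related model on the circle. We know of no previous determination of the
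full quenched spectrum for a non-Abelian multiplet of zero modes.

Here we obtain that spectrum by keeping the fields discarded in
Ref.~\cite{Caux}. Let $\tau_+$ refer to the $N$ zero modes of one
chirality, and $\tau_{\rm tot}$ to all $2N$ modes. We prove that
$\tau_+=\tau_{\rm tot}=\tau_0$ for $q\ge0$, whereas for $q<0$
\begin{equation}
\tau_+(q)=2(q-1)+\frac{jN-1}{N^2}\,q-\frac{N-j}{jN^2}\,q^2
+\frac{j(j^2-1)}{12N},\qquad
\frac{j(j-1)}2\le|q|\le\frac{j(j+1)}2 .
\label{plus}
\end{equation}
Here $j=1,\dots,N$, and the linear branch $j=N$ extends to $q=-\infty$.
For both chiralities and $-\lfloor N^2/4\rfloor\le q<0$,
\begin{equation}
\tau_{\rm tot}(q)=2(q-1)+\frac{jN-1}{N^2}\,q-\frac{q^2}{2jN}
+\frac{j(j^2-1)}{6N},\qquad j(j-1)\le|q|\le j(j+1),
\label{tot}
\end{equation}
and for smaller $q$ the function $\tau_{\rm tot}$ follows the branch
$j=N$ of (\ref{plus}). Each spectrum holds as written as long as
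$q\tau'-\tau\ge0$, which for $N\le5$ covers all $q<0$. For $N\ge6$ that
quantity vanishes at a point $q_-<0$, one for each spectrum, and
$\tau(q)=q\,\tau(q_-)/q_-$ for $q<q_-$. The limits (\ref{def}) hold in
probability and in mean. Only the branch $j=1$ of (\ref{plus}) is
contained in (\ref{caux}).

These statements are proved for the explicit random Hamiltonian
(\ref{H}) below. Its identification with the strong-disorder fixed point
is the usual path-integral argument, on which Ref.~\cite{Caux} also
rests, and we do not make that identification rigorous.

We first collect what is needed from the Abelian problem. Points of the
plane are complex numbers, $[x]=|x|+a$, and $C$ denotes constants
independent of $t$ and of positions. A bound on a random quantity which
contains $o(t)$ is meant to hold with probability tending to one when
$o(t)$ is replaced by $\epsilon t$, for each $\epsilon>0$. Let
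$V\subset\mathbb R^N$ be the space of vectors with zero sum, $e_i$ the
unit vectors, $\rho_i=(N+1-2i)/2$ the Weyl vector, and $b=2/N$. Fix a
smooth, radial, nonnegative, positive-definite function $k$ supported in
the unit disc, with $k(0)=1$. Let $X_s(x)\in V$ be the centred Gaussian
field with
\begin{equation}
\av{X_{s,i}(x)X_{s',j}(y)}
=b\Big(\delta_{ij}-\frac1N\Big)\Gamma_{\min(s,s')}(x-y),\qquad
\Gamma_s(x)=\int_0^sk(e^ux)\,du .
\end{equation}
Within the sample $\Gamma_s(x)=-\ln(|x|+e^{-s})+O(1)$, so $X_s$ is a
free field cut off at length $e^{-s}$. We set
\begin{equation}
\phi=X_t+b\rho\,t,\qquad\text{so that}\qquad
\av{e^{\lambda\cdot\phi}}=e^{t\,\lambda\cdot(\lambda+2\rho)/N}
\quad(\lambda\in V).
\label{phi}
\end{equation}
In particular $\av{e^{\phi_{i+1}-\phi_i}}=1$, and
$\av{e^{\phi_1}}=e^{\omega t}$ with $\omega=1-1/N^2$.

Kahane's theorem \cite{Kahane} states that if $b|\lambda|^2<4$, that is
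$|\lambda|^2<2N$, then for any fixed square $S$ the ratio
\begin{equation}
\int_Se^{\lambda\cdot\phi}\,d^2x\Big/\av{e^{\lambda\cdot\phi}}
\label{K}
\end{equation}
converges almost surely to a finite, strictly positive limit. Moreover,
in units of $a$ the derivatives of $\phi$ have variances bounded
uniformly in $t$. The oscillation of $\phi$ over a few cells therefore
has a Gaussian tail. A union bound over the $e^{2t}$ cells gives, with
probability tending to one,
\begin{equation}
|\phi(x)-\phi(y)|\le t^{2/3}\quad
\text{for all }x,y\in\Omega\text{ with }|x-y|\le2a .
\label{osc}
\end{equation}

The entropy of the sites with $\phi\approx btz$ is
\begin{equation}
f(z)=2-|z-\rho|^2/N ,
\end{equation}
in two precise senses. First, for continuous $F$,
\begin{equation}
\sum_xe^{tF(\phi(x)/bt)}\le
\exp\Big\{t\max_{f(z)\ge0}[F(z)+f(z)]+o(t)\Big\}.
\label{U}
\end{equation}
Indeed, the Gaussian tail leaves no site outside a small neighbourhood
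of the ball $f\ge0$. One covers this neighbourhood by finitely many
small balls and applies Markov's inequality to the number of sites in
each.

Second, fix $z$ with $f(z)>0$ and put $\lambda=z-\rho$. The measure
\emph{tilted at $x$} has density
$e^{\lambda\cdot\phi(x)}/\av{e^{\lambda\cdot\phi}}$. Let $E_x$ be events
which imply $|\phi(x)-btz|\le\delta t$, and which fail with tilted
probability exponentially small in $t$, uniformly in $x$. Then
\begin{equation}
\#\{x:E_x\text{ holds}\}\ge e^{t[f(z)-|\lambda|\delta]-o(t)} .
\label{L}
\end{equation}
This is the standard thick-point argument \cite{Kahane,Ber}. By
(\ref{K}) and (\ref{osc}), the weights
$a^2e^{\lambda\cdot\phi(x)}/\av{e^{\lambda\cdot\phi}}$ sum to at least
$e^{-o(t)}$. The sites where $E_x$ fails contribute an exponentially
small mean, and each remaining weight is at most
$e^{t[-f(z)+|\lambda|\delta]}$. Applied to the single density
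$e^{\phi_1}$, (\ref{U}) and (\ref{L}) reproduce (\ref{caux}).

We come to the non-Abelian model. The WZNW field has the Iwasawa form
$h=g^\dagger g$, $g=e^{\phi/2}n$, where $\phi$ is read as a diagonal
matrix and $n$ is upper triangular with unit diagonal. In terms of the
strictly upper triangular matrix
$\xi=e^{\phi/2}(\bar\partial n\,n^{-1})e^{-\phi/2}$, the fixed-point
action is
\[
\frac{2N}{8\pi}\int|\nabla\phi|^2+\frac{2N}{\pi}\int\sum_{i<l}|\xi_{il}|^2 .
\]
The anomaly of the change of variables from $n$ to $\xi$ replaces $2N$
by $N$ in the first term and adds a background charge
\cite{GK,GKR}. Thus $\phi$ is the free field above, and $\xi$ is an
independent white noise. We accordingly define the cut-off ensemble by
\begin{equation}
\mathcal H=\begin{pmatrix}0&\mathcal D^\dagger\\ \mathcal D&0\end{pmatrix},
\qquad \mathcal D=-2i(\bar\partial-\mathcal A),\qquad
\mathcal A=\tfrac12\bar\partial\phi+\xi .
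\label{H}
\end{equation}
For $i<l$, the entry $\xi_{il}$ equals $\zeta_{il}(Q)/a$ on each cell
$Q$ and vanishes outside $\Omega$. The $\zeta_{il}(Q)$ are independent
circular complex Gaussians, independent of $X$, with any fixed positive
variance. Writing $2i\mathcal A=A_1+iA_2$ with traceless Hermitian
$A_\mu$ exhibits (\ref{H}) as a Dirac Hamiltonian in an $SU(N)$ vector
potential. The constant $b\rho t$ in (\ref{phi}) drops out of
$\mathcal H$, and only selects a convenient basis of zero modes.

The equation $\bar\partial g=\mathcal Ag$ is solved row by row, starting
from the last. The rows $n_i$ of $n$ are
\begin{equation}
n_i(x)=e_i+\sum_{l>i}\int_\Omega\frac{d^2w}{\pi(x-w)}\,J_{il}(w)\,n_l(w),
\qquad J_{il}=e^{(\phi_l-\phi_i)/2}\xi_{il}.
\label{rec}
\end{equation}
As in Ref.~\cite{Caux}, the zero modes considered are
$\Psi=(gD^+,\,g^{\dagger-1}D^-)$ with constant vectors $D^\pm$,
normalized on the sample. Orthonormalizing them gives
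\begin{equation}
P_\pm(x)=a^2\tr\big(G_\pm^{-1}h^{\pm1}(x)\big),\qquad
G_\pm=\int_\Omega h^{\pm1},\qquad P_{\rm tot}=P_++P_- .
\end{equation}
Replacing $\mathcal A$ by $-\mathcal A^T$ and reversing the order of the
flavours preserves the ensemble. It sends $h$ to $(h^{-1})^T$ with the
flavours reversed. Every estimate on the eigenvalues of $h$ and $G_+$
therefore holds for $h^{-1}$ and $G_-$ as well.

Let $\av{\cdot}_\xi$ be the average at fixed $\phi$. In (\ref{rec}), the
rows $n_l$ with $l>i$ do not involve the variables $\zeta_{il'}$, so the
contributions of different $l$ and $Q$ are orthogonal. We apply the
Cauchy-Schwarz inequality in each cell, and use
$a^{-2}\int_Q|x-w'|^{-1}d^2w'\le C/[x-w]$ for $w\in Q$. This gives
\begin{equation}
\av{|n_i(x)|^2}_\xi\le1+C\sum_{l>i}\int_\Omega W(x-w)\,
e^{\phi_l(w)-\phi_i(w)}\av{|n_l(w)|^2}_\xi\,d^2w,\qquad
W(x)=\frac1{|x|\,[x]},
\label{var}
\end{equation}
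with $\int_\Omega W(x-w)\,d^2w\le Ct$. The solution rests on three
estimates: one produces sites with prescribed eigenvalues of $h$, one
bounds the positive moments of $\tr h$, and one controls $G_\pm$.

For the first, let $e^{\ell_1(x)}\ge\dots\ge e^{\ell_N(x)}$ be the
eigenvalues of $h(x)$. The vector $\ell$ lies in the Weyl chamber
$\mathcal C=\{z\in V:z_1\ge\dots\ge z_N\}$. We claim that for
$z\in\mathcal C$ with $f(z)>0$, walls included, and any $\delta>0$,
\begin{equation}
\#\{x:|\ell(x)-btz|\le\delta t\}\ge e^{tf(z)-o(t)} .
\label{A}
\end{equation}
Put $\lambda=z-\rho$. Under the measure tilted at $x$ we have
$X_s(w)=b\lambda\Gamma_s(x-w)+X'_s(w)$, where $X'$ has the original law.
Since $X'_s(x)$ is a Brownian motion in $s$, the event
$E=\{\max_{s\le t}|X'_s(x)|\le\delta t\}$ fails with exponentially small
probability. Iterating (\ref{var}) bounds $\av{|n_i(x)|^2}_\xi$ by a
finite sum, over chains $i=i_0<\dots<i_m$ with $m\ge0$, of terms
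\[
C\int\prod_{r=1}^mW(w_{r-1}-w_r)\,e^{-\beta_r\cdot\phi(w_r)}\,d^2w_r,
\qquad w_0=x,\quad\beta_r=e_{i_{r-1}}-e_{i_r}.
\]
Let $s_r=\max(0,-\ln[x-w_r])\le t$ and $U_r=X'_t(w_r)-X'_{s_r}(x)$. Then
\[
\phi(w_r)=b\rho t+b\lambda s_r+X'_{s_r}(x)+U_r+O(1).
\]
On $V$, the covariance of $U_r$ and $U_{r'}$ is $b$ times
$\Gamma_t(w_r-w_{r'})-\min(s_r,s_{r'})+O(1)$. This expression equals
$t-s_r+O(1)$ for $r=r'$, and is always bounded below by the triangle
inequality. Also $|\beta_r|^2=2$, and $\beta_r\cdot\beta_{r'}\le0$ for
$r\ne r'$. We bound $X'_{s_r}(x)$ using $E$ and then average over the
$U_r$. The tilted mean of $1_E\prod_re^{-\beta_r\cdot\phi(w_r)}$ is at
most
\begin{equation}
Ce^{2N\delta t}\exp\Big\{-b\sum_r\big[(\beta_r\cdot\rho-1)(t-s_r)
+(\beta_r\cdot z)\,s_r\big]\Big\}\le Ce^{2N\delta t},
\end{equation}
because $\beta_r\cdot\rho\ge1$ and $\beta_r\cdot z\ge0$. The integrals
over the $w_r$ cost a power of $t$. By Markov's inequality, the event
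$E_x=E\cap\{\|n(x)\|^2\le e^{3N\delta t}\}$ fails with exponentially
small tilted probability. As $\det n=1$, we have
$\|n^{-1}\|\le\|n\|^{N-1}$. On $E_x$, the eigenvalues of
$h=n^\dagger e^\phi n$ thus satisfy $|\ell(x)-btz|\le C\delta t$. Now
(\ref{L}), used with arbitrarily small $\delta$, proves (\ref{A}).

The second estimate is
\begin{equation}
\sup_{x\in\Omega}\av{(\tr h(x))^q}\le t^C\av{e^{q\phi_1}},\qquad 0<q\le N,
\label{B}
\end{equation}
for large $t$. At fixed $\phi$, the entries of $g$ are polynomials of
degree less than $N$ in Gaussian variables. For such polynomials all
finite $L^p$ norms are equivalent, with constants depending only on $p$
and the degree \cite{Janson}. We may therefore replace $\tr h$ by
$\av{\tr h}_\xi$ in (\ref{B}).

Let $\chi$ be an independent centred Gaussian scalar field of covariance
$b\Gamma_t/N$. The fields $Y_i=\phi_i+\chi$ are then \emph{independent},
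with means $b\rho_it$ and covariance $b\Gamma_t$. Define
$M_i=\sum_{l\ge i}e^{Y_l}\av{|n_l|^2}_\xi$. It depends only on
$Y_i,\dots,Y_N$, and $M_1=e^\chi\av{\tr h}_\xi$. By (\ref{var}),
\begin{equation}
M_i(x)\le e^{Y_i(x)}\Big\{1+C\int\nu_x(dv)\,e^{-Y_i(v)}M_{i+1}(v)\Big\},
\qquad\nu_x(dv)=\delta_x(dv)+1_\Omega(v)\,W(x-v)\,d^2v .
\label{M}
\end{equation}
The moments of this recursion are controlled by one Coulomb-gas bound.
For an integer $p\le N$ and any $u_1,\dots,u_p\in\Omega$,
\begin{equation}
\int\prod_{c=1}^p\nu_{u_c}(dv_c)\prod_{c<d}
\left(\frac{[u_c-v_d]\,[u_d-v_c]}{[v_c-v_d]^2}\right)^{b}\le(Ct)^p .
\label{gas}
\end{equation}

To prove it for $p\ge2$, put $r_c=|u_c-v_c|$. The ratio in (\ref{gas})
is at most
\[
T_{cd}=1+\frac{r_c}{[v_c-v_d]}+\frac{r_d}{[v_c-v_d]}
+\frac{r_cr_d}{[v_c-v_d]^2}.
\]
Any two labels are adjacent in a fraction $2/p$ of the orderings $\pi$
of $1,\dots,p$. Since $T_{cd}\ge1$ and $b\le2/p$, the inequality of
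arithmetic and geometric means gives
\begin{equation}
\prod_{c<d}T_{cd}^{\,b}\le\prod_{c<d}T_{cd}^{\,2/p}
\le\frac1{p!}\sum_\pi\prod_{c=1}^{p-1}T_{\pi(c)\pi(c+1)} .
\label{paths}
\end{equation}
Regard $T_{cd}$ as the kernel of an operator from $L^2(\nu_{u_d})$ to
$L^2(\nu_{u_c})$. We have
\[
\nu_{u_c}(\Omega)\le Ct,\qquad r_c^2\,\nu_{u_c}(dv_c)\le d^2v_c,\qquad
\int_\Omega[v-v']^{-2}d^2v\le Ct .
\]
Hence the first three terms of $T_{cd}$ have Hilbert-Schmidt norm at
most $Ct$. For the fourth, multiplication by $r_cW(u_c-v_c)$ maps
$L^2(\nu_{u_c})$ into $L^2(d^2v)$ with norm at most one, and the atom
does not contribute because $r_c=0$ there. The remaining kernel
$[v-v']^{-2}$ has norm at most $Ct$ on $L^2(\Omega,d^2v)$ by Schur's
test. The integral of each product in (\ref{paths}) is a matrix element
of $p-1$ such operators between constant functions. It is therefore at
most $(Ct)^p$, which proves (\ref{gas}).

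We now show by descending induction on $i$ that, for all $p\le N$,
\begin{equation}
\Big\langle\prod_{c=1}^pM_i(u_c)\Big\rangle\le
t^Ce^{pb(\rho_i+1/2)t}\prod_{c<d}[u_c-u_d]^{-b}.
\label{ind}
\end{equation}
For $M_N=e^{Y_N}$ this is a Gaussian average. For $i<N$, insert
(\ref{M}) and expand the product. Let $B$ be the set of labels for which
the integral term is chosen. Up to a bounded factor, the average over
$Y_i$ is
\[
e^{bt\{(p-|B|)\rho_i+(p+|B|)/2\}}\prod_{c<d}[u_c-u_d]^{-b}
\prod_{\substack{c<d\\c,d\in B}}[v_c-v_d]^{-b}
\prod_{c=1}^p\prod_{d\in B}[u_c-v_d]^{b}.
\]
Multiply this by the bound (\ref{ind}) for the independent factor
$\prod_{c\in B}M_{i+1}(v_c)$. Since $\rho_{i+1}=\rho_i-1$, the
exponentials combine into $e^{pb(\rho_i+1/2)t}$. We drop the bounded
factors $[u_c-v_d]^b$ with $c=d$ or $c\notin B$. The integral which
remains is (\ref{gas}) for the labels in $B$, and the induction is
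complete.

To reach noninteger moments, let
$R=\int\nu_x(dv)\,e^{-Y_1(v)}M_2(v)$. The same Gaussian average gives,
for real $q>0$ and integer $p\le N$,
\begin{equation}
\Big\langle e^{qY_1(x)}\prod_{c=1}^pe^{-Y_1(v_c)}M_2(v_c)\Big\rangle\le
t^C\av{e^{qY_1}}\prod_c[x-v_c]^{qb}\prod_{c<d}[v_c-v_d]^{-2b}.
\label{frac}
\end{equation}
Take $p=\lceil q\rceil$. Then $q\ge p-1$, so (\ref{gas}) with all
$u_c=x$ bounds the integral of (\ref{frac}). Since
$M_1^q\le Ce^{qY_1}(1+R^p)$, we get $\av{M_1^q}\le t^C\av{e^{qY_1}}$.
Division by $\av{e^{q\chi}}$ yields (\ref{B}).

For $N\ge3$ we have $q_c\le N$, so (\ref{B}) covers all the moments we
need. For $N=2$ and $2<q\le q_c$, we have $b=1$ and $R=\int d\mu$, where
$d\mu=e^{\phi_2-\phi_1}d\nu_x$. H\"older's inequality gives
\[
R^q\le\Big(\int[x-v]^2d\mu\Big)^{q-2}\Big(\int[x-v]^{2-q}d\mu\Big)^2 .
\]
Restrict to the event that (\ref{osc}) holds and
$\int_\Omega e^{\phi_2-\phi_1}\le t$, whose probability tends to one.
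There the first factor is at most $e^{Ct^{2/3}}$ for every $x$. The
second is handled by (\ref{frac}) and (\ref{gas}) with $p=2$. Thus
(\ref{B}) holds for the average restricted to this event, with
$e^{Ct^{2/3}}$ in place of $t^C$. For every $N\ge2$, Markov's inequality
now gives
\begin{equation}
\sum_x(\tr h(x))^q\le e^{2t+o(t)}\av{e^{q\phi_1}}\quad(0<q\le q_c),
\qquad\tr G_+\le e^{\omega t+o(t)} .
\label{B2}
\end{equation}

The third estimate excludes a near linear dependence among the modes,
which orthonormalization would amplify:
\begin{equation}
\text{every eigenvalue of }G_\pm\text{ equals }e^{\omega t+o(t)} .
\label{C}
\end{equation}
In view of (\ref{B2}), it suffices to prove
$\det G_+\ge e^{N\omega t-o(t)}$. For $m=N+1-i$, let
$\Delta_i(x_1,\dots,x_m)$ be the determinant of the entries
$n_{ij}(x_r)$ with $i\le j\le N$. From
$h\ge e^{\phi_1}n_1^\dagger n_1$ and the Cauchy-Binet formula,
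\begin{equation}
\det G_+\ge\frac1{N!}\int|\Delta_1(x_1,\dots,x_N)|^2
\prod_re^{\phi_1(x_r)}\,d^2x_r .
\label{CB}
\end{equation}
The function $\Delta_1$ is a polynomial in the $\zeta$'s without complex
conjugates. Distinct monomials of this kind are orthogonal, so deleting
some of them can only lower $\av{|\Delta_1|^2}_\xi$. Delete all those
containing a $\zeta_{il}$ with $l>i+1$. Then (\ref{rec}) gives
$\Delta_N=1$ and
\[
\Delta_i(x_1,\dots,x_m)=\frac{\pm\pi^{1-m}}{(m-1)!}\int
\frac{\prod_{r<r'}(x_r-x_{r'})\prod_{s<s'}(w_s-w_{s'})}
{\prod_{r,s}(x_r-w_s)}\,\Delta_{i+1}(w_1,\dots,w_{m-1})
\prod_sJ_{i,i+1}(w_s)\,d^2w_s ,
\]
the fraction being the Cauchy determinant with columns $1$ and
$(x_r-w_s)^{-1}$.

Iteration expresses $\Delta_1$ through a triangular array with $N+1-i$
points on level $i$, the first level consisting of the $x_r$. The
product $K$ of the Cauchy determinants is symmetric within each
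integrated level, and is nonzero when all points are distinct. Fix such
a configuration inside $\Omega$, with value $K_0$. Surround its points
by disjoint squares $S$, independent of $t$, on whose product
$|K-K_0|\le|K_0|/2$. Restrict the $x_r$ in (\ref{CB}) to the squares of
level $1$. Keep only the monomials which contain exactly one
$\zeta_{i,i+1}(Q)$ with $Q\subset S$, for every $i$ and every square $S$
of level $i+1$. The coefficient of such a monomial has modulus at least
$C^{-1}\prod a^{-1}\int_Qe^{(\phi_{i+1}-\phi_i)/2}$. Consequently
\begin{equation}
\av{\det G_+}_\xi\ge\frac1C\prod_{S\in\text{level }1}\int_Se^{\phi_1}\;
\prod_{i=1}^{N-1}\ \prod_{S\in\text{level }i+1}\ \sum_{Q\subset S}
\Big(\frac1a\int_Qe^{(\phi_{i+1}-\phi_i)/2}\Big)^2 .
\end{equation}
By (\ref{osc}), each sum over $Q$ is at least $e^{-o(t)}$ times the
integral of $e^{\phi_{i+1}-\phi_i}$ over a fixed smaller square.
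Kahane's theorem applies to all factors, since $|\lambda|^2$ is either
$1-1/N$ or $2$. Hence $\av{\det G_+}_\xi\ge e^{N\omega t-o(t)}$.
Finally, the Carbery-Wright inequality \cite{CW} states that a
nonnegative polynomial $F$ of degree $d$ in any number of Gaussian
variables satisfies
${\rm Prob}(F\le\epsilon\av F)\le Cd\,\epsilon^{1/d}$. We apply it at
fixed $\phi$ to $F=\det G_+$, which has $d\le N(N-1)$, with
$\epsilon=1/t$. This proves (\ref{C}).

We can now compute the spectrum. Put $\Phi(z)=z_1$ for $P_+$, and
$\Phi(z)=\max(z_1,-z_N)$ for $P_{\rm tot}$. By (\ref{C}), uniformly in
$x$,
\begin{equation}
P(x)=\exp\{\Phi(\ell(x))-(2+\omega)t+o(t)\}.
\end{equation}
We claim that for every real $q$
\begin{equation}
\tau(q)=(2+\omega)\,q-\max_{z\in\mathcal C,\ f(z)\ge0}
\big\{qb\,\Phi(z)+f(z)\big\}.
\label{varp}
\end{equation}
The required lower bound on $Z(q)$ follows from (\ref{A}), since the
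points with $f>0$ are dense in the admissible set.

For $0<q\le q_c$, take $z-\rho$ to be the component of $qe_1$ in $V$.
This point is admissible, and its lower bound matches the upper bound
(\ref{B2}). At $q=q_c$ it has $f=0$. For $q>q_c$ this last point matches
the upper bound $Z(q)\le Z(q_c)^{q/q_c}$. This proves (\ref{varp}) and
$\tau=\tau_0$ for $q\ge0$.

For $q<0$, note that the leading $j\times j$ minor of $h$ is
$e^{\phi_1+\dots+\phi_j}$. It cannot exceed the product of the $j$
largest eigenvalues, so
\begin{equation}
\ell_1+\dots+\ell_j\ge\phi_1+\dots+\phi_j ,
\label{dom}
\end{equation}
with both sides zero at $j=0$ and $j=N$. The left side is concave in
$j$. The least concave majorant of the right side has increments
$(\Pi\phi)_j$, where $\Pi$ is the Euclidean projection onto $\mathcal C$
\cite{iso}. Taking $j=1$ and $j=N-1$, we obtain
$\Phi(\ell)\ge\Phi(\Pi\phi)$. Also $f(\Pi z)\ge f(z)$, because
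$\mathcal C$ is convex and contains $\rho$. The bound (\ref{U}) with
$F(z)=qb\,\Phi(\Pi z)$ now gives the upper bound on $Z(q)$, and
(\ref{varp}) holds in probability. It also holds in mean: (\ref{rec})
gives $|\ln Z|\le C\{t+\sup|\phi|+\ln(1+\max|\zeta|)\}$, so that
$t^{-1}\ln Z$ has bounded second moment.

It remains to evaluate (\ref{varp}) for $q<0$. Ignore at first the
condition $f\ge0$. For $P_+$, completing the square shows that the
maximizer is $\Pi(\rho+qe_1)$. As $q$ decreases, its first component
meets the others one by one and carries them along:
\begin{equation}
z_1=\dots=z_j=\frac{N-j}2+\frac qj-\frac qN,\qquad
z_i=\rho_i-\frac qN\quad(i>j).
\end{equation}
This form applies while $\rho_{j+1}\le(N-j)/2+q/j\le\rho_j$, the left
inequality being absent for $j=N$. That is the range stated in
(\ref{plus}). Substituting
$|z-\rho|^2=j(j^2-1)/12+q^2(1/j-1/N)$ gives (\ref{plus}).

For $P_{\rm tot}$, the function to be maximized is strictly concave and
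invariant under $z_i\to-z_{N+1-i}$. Its maximizer is therefore
symmetric, and equals $\Pi(\rho+q(e_1-e_N)/2)$. The first $j$ components
are $(N-j)/2+q/2j$, the last $j$ are their opposites, and the others are
$\rho_i$. Then $|z-\rho|^2=j(j^2-1)/6+q^2/2j$, which gives (\ref{tot})
until $z$ reaches $0$ at $|q|=\lfloor N^2/4\rfloor$.

In both cases $f=q\tau'-\tau$ at the maximizer. It decreases strictly
with $|q|$ until it reaches
\begin{equation}
f(0)=2-\frac{N^2-1}{12}.
\label{apex}
\end{equation}
For $N\le5$ the condition $f\ge0$ is thus always met. For $N\ge6$ it is
saturated at a unique $q_-$. If $q<q_-$, every admissible $z$ obeys
$qb\,\Phi+f\le(q/q_-)(q_-b\,\Phi+f)$, with equality at the maximizer for
$q_-$. This gives the frozen branch and completes the proof.

The same estimates describe the individual eigenvalues $a^{\alpha_i}$ of
the local flavour density matrix $a^2gG_+^{-1}g^\dagger$. By (\ref{A})
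and (\ref{C}), the sites with $\alpha_i\approx2+\omega-bz_i$ have
counting dimension at least $f(z)$, for every $z\in\mathcal C$ with
$f(z)>0$. If all gaps $z_i-z_{i+1}$ are at most $1$, the dimension is
exactly $f(z)$. Indeed, the components of $\lambda=z-\rho$ are then
nondecreasing, so (\ref{dom}) and summation by parts give
$\lambda\cdot\phi\ge\lambda\cdot\ell$. Markov's inequality for
$e^{\lambda\cdot\phi}$ supplies the upper bound. In particular,
(\ref{apex}) is the dimension of the set on which all $N$ eigenvalues
scale alike. It equals $7/4$, $4/3$ and $3/4$ for $N=2$, $3$ and $4$,
and for $N\ge6$ there are no such sites. We expect the dimension to be
$f(z)$ for larger gaps too, but have not proved this. The spectra
(\ref{plus}) and (\ref{tot}) do not depend on it.

The departure from Ref.~\cite{Caux} comes from the walls of the chamber.
The field $\phi$, which governs one wavefunction, can cross them,
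whereas the ordered eigenvalues cannot. The same picture of ordered
Gaussian exponents with equally spaced means is familiar from Brownian
motion on $GL(N,\mathbb C)$ \cite{IS}. For $N=2$ we find
$\tau=(11q-7)/4$ for all $q\le-1$. The smallest density is then
$a^{11/4}$, while (\ref{caux}) would give $a^{9/4+\sqrt2}$. For large
$N$, about $(6N)^{1/3}$ transitions of $\tau_+$ precede freezing, which
occurs at $q_-\simeq-\frac12(6N)^{2/3}$ instead of $-\sqrt{2N}$. Even a
single mode need not follow (\ref{caux}) if it mixes the chiralities.
For $D^+=e_1$ and $D^-=e_N$ one has $|\Psi|^2=e^{\phi_1}+e^{-\phi_N}$,
and (\ref{U}) and (\ref{L}) give the $j=1$ expression in (\ref{tot})
throughout $-2\sqrt N\le q\le0$. The delocalization found in
Ref.~\cite{Caux}, on the other hand, extends to the whole multiplet.
Every normalized superposition, even one chosen with knowledge of the
disorder, satisfies
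$a^2|\Psi(x)|^2\le P_{\rm tot}(x)\le a^{2(1-1/q_c)^2-o(1)}$ at all
sites.

To summarize, the triangular form of the non-Abelian fixed point allows
all of its zero modes to be controlled at once, without replicas or
analytic continuation in $q$. Their density has a piecewise quadratic
multifractal spectrum, which we have determined for every number of
flavours and every real moment. Its new transitions mark the successive
merging of eigenvalues of the local flavour density matrix.

\begin{thebibliography}{99}

\bibitem{EM} F. Evers and A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355
(2008).

\bibitem{Ludwig} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and
G. Grinstein, Phys. Rev. B {\bf 50}, 7526 (1994).

\bibitem{Abelian} C. Chamon, C. Mudry and X.-G. Wen, Phys. Rev. Lett.
{\bf 77}, 4194 (1996); H. E. Castillo, C. Chamon, E. Fradkin,
P. M. Goldbart and C. Mudry, Phys. Rev. B {\bf 56}, 10668 (1997).

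\bibitem{Kahane} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9}, 105
(1985); R. Rhodes and V. Vargas, Probab. Surveys {\bf 11}, 315 (2014).

\bibitem{NTW} A. A. Nersesyan, A. M. Tsvelik and F. Wenger, Phys. Rev.
Lett. {\bf 72}, 2628 (1994).

\bibitem{FXC} M. S. Foster, H.-Y. Xie and Y.-Z. Chou, Phys. Rev. B
{\bf 89}, 155140 (2014).

\bibitem{KF} J. F. Karcher and M. S. Foster, arXiv:2101.08799.

\bibitem{MCW} C. Mudry, C. Chamon and X.-G. Wen, Nucl. Phys. B
{\bf 466}, 383 (1996); J.-S. Caux, I. I. Kogan and A. M. Tsvelik, Nucl.
Phys. B {\bf 466}, 444 (1996).

\bibitem{CTT} D. Bernard, hep-th/9509137; J.-S. Caux, N. Taniguchi and
A. M. Tsvelik, Phys. Rev. Lett. {\bf 80}, 1276 (1998).

\bibitem{Caux} J.-S. Caux, {\it Exact Multifractality for Disordered
$N$-Flavour Dirac Fermions in Two Dimensions}, cond-mat/9804133.

\bibitem{GMZ} I. A. Gruzberg, A. D. Mirlin and M. R. Zirnbauer, Phys.
Rev. B {\bf 87}, 125144 (2013); J. F. Karcher, I. A. Gruzberg and
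A. D. Mirlin, arXiv:2301.10851.

\bibitem{GKR} C. Guillarmou, A. Kupiainen and R. Rhodes,
arXiv:2502.16341.

\bibitem{CRV} L. Chevillard, R. Rhodes and V. Vargas, arXiv:1207.1582.

\bibitem{Baverez} G. Baverez, {\it Non-Abelian multiplicative chaos on
the circle}, arXiv:2607.18824.

\bibitem{Ber} N. Berestycki, Electron. Commun. Probab. {\bf 22}, no. 27
(2017).

\bibitem{GK} K. Gaw\c{e}dzki and A. Kupiainen, Nucl. Phys. B {\bf 320},
625 (1989); A. Gerasimov, A. Morozov, M. Olshanetsky, A. Marshakov and
S. Shatashvili, Int. J. Mod. Phys. A {\bf 5}, 2495 (1990).

\bibitem{Janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge
University Press, 1997), Chap.~5.

\bibitem{CW} A. Carbery and J. Wright, Math. Res. Lett. {\bf 8}, 233
(2001), Theorem 8.

\bibitem{iso} T. Robertson, F. T. Wright and R. L. Dykstra, {\it Order
Restricted Statistical Inference} (Wiley, 1988), Chap.~1.

\bibitem{IS} J. R. Ipsen and H. Schomerus, arXiv:1602.06364.

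\end{thebibliography}
\end{document}
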